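\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\pt{\partial}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\S{\mathcal{S}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title[Minkowski-type inequalities in Schwarzschild space]{Minkowski-type inequalities in Schwarzschild space without the outward minimizing condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53E10, 53C42}
\keywords{Inverse mean curvature flow, Minkowski inequality, minimizing hull, mean convex, Schwarzschild space}

\begin{abstract}
We prove a sharp Minkowski-type inequality for every closed hypersurface in Schwarzschild space, in every dimension, in terms of the least area that encloses the hypersurface and the horizon. It contains Wei's inequality for outward minimizing hypersurfaces and removes its dimension restriction. We show that the enclosing area cannot be replaced by the area of the hypersurface, even for strictly mean convex spheres. In dimension three we show that it can be so replaced for every closed surface on which the gravitational field is weak.
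\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Fix $n\ge3$ and $m>0$, and let $D\subset\R^n$ be the open ball of radius $r_0=(m/2)^{1/(n-2)}$ about the origin. The Schwarzschild space of mass $m$ is $M=\R^n\setminus D$ with the metric
\begin{equation*}
g=\phi^{\frac4{n-2}}g_0,\qquad \phi=1+\frac m2|x|^{2-n},
\end{equation*}
where $g_0$ is Euclidean. In terms of $s=|x|\phi^{2/(n-2)}$,
\begin{equation*}
g=f^{-2}ds^2+s^2g_{\mathbb S^{n-1}},\qquad f=\sqrt{1-2ms^{2-n}}=\frac{2-\phi}{\phi}.
\end{equation*}
The level sets of $s$ are called slices. The innermost one is the horizon $\pt M$, which is minimal. The others have positive mean curvature, so the interior of $M$ contains no closed minimal hypersurface. The potential $f$ vanishes on $\pt M$ and solves the static equations
\begin{equation}\label{static}
\nabla^2f=f\Ric,\qquad \Delta f=0.
\end{equation}

Let $\Sigma$ be a nonempty smooth closed embedded hypersurface in the interior of $M$, not necessarily connected. It bounds a bounded open set $\Omega\subset M$, and one of the following holds:
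\begin{itemize}
\item[(i)] $\pt\Omega=\Sigma$, and $\Sigma$ is null-homologous;
\item[(ii)] $\pt\Omega=\Sigma\cup\pt M$, and $\Sigma$ is homologous to the horizon.
\end{itemize}
We write $H$ for the sum of the principal curvatures with respect to the outward normal $\nu$, and $H_+=\max\{H,0\}$. The \emph{enclosing area} of $\Sigma$ is
\begin{equation*}
A_*(\Sigma)=\inf\{|\pt G|:\ G\subset\R^n\text{ bounded, of finite perimeter, }G\supset\Omega\cup D\}.
\end{equation*}
As in \cite[\S4.2]{Wei}, outward minimization is understood with the horizon filled in. Thus an outward minimizing $\Sigma$ satisfies $H\ge0$ and $|\Sigma|\le A_*(\Sigma)$. Wei \cite{Wei} proved that such a hypersurface satisfies
\begin{equation}\label{wei}
\frac1{(n-1)\omega_{n-1}}\int_\Sigma fH\,d\mu\ \ge\ \left(\frac{|\Sigma|}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}}-2m,
\end{equation}
provided that $n<8$ or $\Sigma$ is homologous to the horizon. Here $\omega_{n-1}=|\mathbb S^{n-1}|$.

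Our first theorem makes no assumption on $\Sigma$ or on $n$.

\begin{thm}\label{thm1}
For every $n\ge3$ and every $\Sigma$,
\begin{equation}\label{main}
\frac1{(n-1)\omega_{n-1}}\int_\Sigma fH_+\,d\mu\ \ge\ \left(\frac{A_*(\Sigma)}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}}-2m.
\end{equation}
Equality holds if and only if one component of $\Sigma$ is a slice enclosing all the others, and $H\le0$ on the others. In particular, \eqref{wei} holds for all outward minimizing hypersurfaces in all dimensions, with equality only for slices.
\end{thm}

It is natural to ask whether \eqref{wei}, with the full area $|\Sigma|$, holds for all mean convex hypersurfaces. The corresponding statement in $\R^3$ has just been proved. In Schwarzschild space it is false in every dimension, and no positive lower bound in terms of area is possible.

\begin{thm}\label{thm2}
Let $n\ge3$ and $m>0$. For any $A,\tau>0$ there is a smoothly embedded sphere $\Sigma\subset\{0<f<\tau\}$, homologous to the horizon, with
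\begin{equation*}
H>0,\qquad |\Sigma|>A,\qquad \int_\Sigma fH\,d\mu<\tau.
\end{equation*}
There is also a null-homologous sphere with these properties.
\end{thm}

These examples lie close to the horizon. In dimension three the full area is controlled where the field $|\nabla f|=m/s^2$ is weak on the scale of the surface.

\begin{thm}\label{thm3}
There is a universal constant $\eps_0>0$ with the following property. If $n=3$ and $|\Sigma|^{1/2}\max_\Sigma|\nabla f|\le\eps_0$, then
\begin{equation}\label{three}
\frac1{8\pi}\int_\Sigma f|H|\,d\mu\ \ge\ \left(\frac{|\Sigma|}{4\pi}\right)^{1/2}-2m,
\end{equation}
with equality if and only if $\Sigma$ is a slice. In particular, \eqref{wei} holds for all mean convex surfaces satisfying this condition.
\end{thm}

For mean convex star-shaped hypersurfaces, \eqref{wei} is due to Brendle, Hung and Wang \cite{BHW}. McCormick \cite{Mc} and Harvie and Wang \cite{HW} extended Wei's theorem to asymptotically flat static manifolds. They assume outward minimization, and they need $n\le7$ when the boundary has other components, as it does in case (i).

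In $\R^n$, the Minkowski inequality was extended from convex to mean convex star-shaped hypersurfaces by Guan and Li \cite{GL}, and to outward minimizing ones by Huisken; see Freire and Schwartz \cite{FS}. The Euclidean counterpart of \eqref{main}, with $|H|$ in place of $H_+$, is due to Agostiniani, Fogagnolo and Mazzieri \cite{AFM}. Very recently Li and Li \cite{LL}, Fogagnolo and Mazzieri \cite{FM}, and Luo and Wei \cite{LW} proved that
\begin{equation}\label{euclid}
\int_\Sigma|H|\,d\mu\ge\sqrt{16\pi|\Sigma|}
\end{equation}
for every closed embedded surface in $\R^3$. The proofs in \cite{FM,LW} use a mean width estimate of Topping \cite{Top}. Theorem \ref{thm3} extends \eqref{euclid} to positive mass, since its hypothesis holds for any fixed surface in $\R^3\setminus\{0\}$ once $m$ is small. Its proof uses the results of \cite{LW}, while Theorems \ref{thm1} and \ref{thm2} do not.

Two questions are left open. We do not know whether the hypothesis of Theorem \ref{thm3} can be weakened to $s\ge\Lambda m$ on $\Sigma$ for a universal $\Lambda$. We also have no analogue of Theorem \ref{thm3} for $n\ge4$. Such an analogue would imply the higher dimensional version of \eqref{euclid}, which is open (see \cite{FM}).

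To prove Theorem \ref{thm1} we follow the scheme of \cite{BHW,Wei}, using the weak inverse mean curvature flow (IMCF) of Huisken and Ilmanen \cite{HI}. The difference is that we start the flow from $\Omega\cup D$. The horizon is then absorbed at time zero, and the later jump which required $n<8$ never occurs. The examples of Theorem \ref{thm2} are stacks of thin lenses parallel to the horizon, joined by necks as in Lawson and Michelsohn \cite{LM}.

For Theorem \ref{thm3} we must bound the area lost in passing to the minimizing hull. In \cite{FM,LW} this is done by the first variation under dilations. Schwarzschild space has no homothety, and the same computation leaves an error integrated over the region between $\Sigma$ and its hull. We control this error by running the monotonicity computation through the initial jump of the flow, with a convex weight in place of $f$. A convex weight was used along the smooth flow by Kwong and Miao \cite{KM}.

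In \S\ref{sec:2} we collect facts about the weak flow. In \S\ref{sec:3} we prove a weighted inequality for its smooth approximations, and in \S\ref{sec:4} we pass to the limit. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in \S\ref{sec:5}, \S\ref{sec:6} and \S\ref{sec:7}. From now on $k=n-1$ and $\omega=\omega_{n-1}$. We omit area and volume elements, and a subscript $0$ marks Euclidean quantities.

\section{Weak solution of IMCF}\label{sec:2}

In \S\S\ref{sec:2}--\ref{sec:5} we work in a slightly more general setting. Let $E\subset\R^n$ be a nonempty bounded open set with smooth boundary and connected complement $E^c$. Let $g$ be a smooth metric on $\R^n$, and $f$ a smooth function on $E^c$ which is positive off $\pt E$. We assume that $(g,f)$ is the Schwarzschild pair of mass $m$ outside a compact set, and that
\begin{equation}\label{substatic}
\Delta f\ge0,\qquad f\Ric-\nabla^2f\ge0\qquad\text{on }E^c.
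\end{equation}
Let $A_*$ be the least perimeter of a bounded set containing $E$.

The weak flow is constructed from the regularized equation
\begin{equation}\label{reg}
\dv z_i=w_i,\qquad w_i=\sqrt{|\nabla u_i|^2+\epsilon_i^2},\qquad z_i=\frac{\nabla u_i}{w_i}.
\end{equation}
The following facts are from \cite[\S\S1--3 and \S5]{HI}; see also the summary in \cite[\S2]{Wei}.

\begin{thm}[\cite{HI}]\label{HI}
There are $\epsilon_i\to0$ and smooth solutions $u_i$ of \eqref{reg}, defined on bounded domains exhausting $E^c$ and vanishing on $\pt E$, with the following properties.
\begin{itemize}
\item[(a)] The $u_i$ are uniformly Lipschitz on compact subsets of $E^c$. They converge locally uniformly to a proper function $u\ge0$, which we extend by zero to $E$. For each $T$ and all large $i$, the sets $\{u_i\le T\}$ lie in a fixed compact set.
\item[(b)] Put $K=\{u=0\}$, $\Sigma^*=\pt K$, $E_t=\{u<t\}$ and $\Sigma_t=\pt E_t$ for $t>0$. Each $E_t$ is outward minimizing, $|\Sigma^*|=A_*$, and $|\Sigma_t|=e^tA_*$. These hypersurfaces are $C^{1,\alpha}$ away from closed singular sets of dimension at most $n-8$.
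\item[(c)] $\Sigma^*$ is $C^{1,1}$ near $\pt E$. Away from $\pt E$ it is stationary, and smooth off its singular set. Its weak mean curvature $H^*$ satisfies $H^*=H_{\pt E}\ge0$ a.e.\ on $\Sigma^*\cap\pt E$, and $H^*=0$ elsewhere.
\item[(d)] For a.e.\ $t$, the weak mean curvature of $\Sigma_t$ is $H=|\nabla u|>0$ a.e.
\item[(e)] For a.e.\ $t$, the graphs $\hat\Sigma^i_t=\{(x,y):u_i(x)-\epsilon_iy=t\}$, which have mean curvature $w_i$, converge locally in $C^1$ to $\Sigma_t\times\R$ away from its singular set.
\end{itemize}
\end{thm}

Put $P_i=I-z_i\otimes z_i$. Differentiating \eqref{reg} gives
\begin{equation}\label{dz}
\nabla z_i=w_i^{-1}P_i\nabla^2u_i,\qquad w_i\nabla_{z_i}z_i=P_i\nabla w_i,\qquad \dv(w_iP_i)=-w_i^2z_i.
\end{equation}
We need two consequences of Theorem \ref{HI}.

\begin{lem}\label{strong}
$\nabla u_i\to\nabla u$ in $L^2_{\rm loc}(E^c)$.
\end{lem}
\begin{proof}
By (a) it suffices to work away from $\pt E$. Let $\chi\ge0$ be a test function, and let $\nu=\nabla u/|\nabla u|$, with $\nu=0$ where $\nabla u=0$. Testing \eqref{reg} with $\chi(u_i-u)$ gives
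\[
\int\chi w_i=\int\chi\langle z_i,\nabla u\rangle+o(1).
\]
We have $|z_i|\le1$, and $\liminf\int\chi w_i\ge\int\chi|\nabla u|$ by lower semicontinuity. Hence $w_i\rightharpoonup|\nabla u|$, and $z_i\to\nu$ in measure on $\{\nabla u\ne0\}$. On $\{\nabla u=0\}$ it follows that $w_i\to0$ in $L^1_{\rm loc}$.

For a test vector field $Y$, the last identity in \eqref{dz}, the coarea formula and (d) now give
\begin{align*}
\int w_i^2\langle z_i,Y\rangle&=\int w_i\big(\dv Y-\langle\nabla_{z_i}Y,z_i\rangle\big)\\
&\to\int_0^\infty\!\!\int_{\Sigma_t}\dv_{\Sigma_t}Y\,dt=\int|\nabla u|^2\langle\nu,Y\rangle.
\end{align*}
Since $w_i$ is locally bounded, we may take $Y=\chi\nu$ by approximation. Thus $\int\chi w_i^2\to\int\chi|\nabla u|^2$, and the weak convergence of $\nabla u_i$ is strong.
\end{proof}

\begin{lem}\label{initial}
Let $\psi$ be continuous. As $t\searrow0$ through the times in {\rm(d)},
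\[
\int_{\Sigma_t}\psi\to\int_{\Sigma^*}\psi,\qquad \int_{\Sigma_t}\psi H\to\int_{\Sigma^*}\psi H^*.
\]
\end{lem}
\begin{proof}
We have $E_t\to K$ in measure and $|\Sigma_t|\to|\Sigma^*|$. By Reshetnyak's continuity theorem, $\int_{\Sigma_t}F(x,\nu)\to\int_{\Sigma^*}F(x,\nu)$ for every continuous $F$. This gives the first limit. By the first variation formula it also gives $\int_{\Sigma_t}H\langle Y,\nu\rangle\to\int_{\Sigma^*}H^*\langle Y,\nu\rangle$ for smooth $Y$. The mean curvatures are uniformly bounded, so
\[
\limsup_{t\to0}\left|\int_{\Sigma_t}\psi H-\int_{\Sigma^*}\psi H^*\right|\le C\int_{\Sigma^*}|\psi-\langle Y,\nu\rangle|.
\]
The right side can be made arbitrarily small by choosing $Y$.
\end{proof}

\section{The smooth case}\label{sec:3}

The main computation is done on the smooth solutions $u_i$. It is a version for the field $z_i$ of the weighted Reilly formula of Li and Xia \cite{LX}. For a function $\psi$ and a vector $z$ put
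\[
\S_\psi(z)=\Delta\psi-\nabla^2\psi(z,z)+\psi\Ric(z,z).
\]
By \eqref{substatic}, $\S_f\ge0$. On $\pt E$ we have $z_i=\theta_i\nu$ with $|\theta_i|<1$. Let $e=\nabla u_i/|\nabla u_i|$, or any unit vector where $\nabla u_i=0$. Let $B_i$ be the trace-free part of the restriction of $w_i^{-1}\nabla^2u_i$ to $e^\perp$.

\begin{lem}\label{bochner}
Let $\eta\ge0$ be a smooth function on $\R$ vanishing on $[T,\infty)$. Let $\psi$ be smooth, and nonnegative on $\{u_i\le T\}$. For large $i$, with $\eta$ and $\eta'$ evaluated at $u_i$ on the right,
\begin{align*}
\eta(0)\int_{\pt E}\big(\psi\theta_i^2H-(1-\theta_i^2)\pt_\nu\psi\big)\ \ge\ &\int_{E^c}\Big(-\eta'-\frac{k-1}k\eta\Big)\psi|\nabla u_i|^2-2\int_{E^c}\eta\langle\nabla\psi,\nabla u_i\rangle\\
&+\int_{E^c}\eta\big(\S_\psi(z_i)+\psi|B_i|^2\big)-C\epsilon_i,
\end{align*}
where $C$ does not depend on $i$.
\end{lem}
\begin{proof}
We drop the index $i$. By \eqref{dz}, $\nabla z$ is conjugate to the symmetric endomorphism $h=w^{-1}P^{1/2}(\nabla^2u)P^{1/2}$, whose trace is $w$. Put $a=h(e,e)$ and $J=w\langle\nabla_zz,z\rangle$. Since $1-|z|^2=\epsilon^2/w^2$,
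\begin{equation}\label{J}
J=w|z|^2a=\epsilon^2w^{-2}\langle z,\nabla w\rangle=\epsilon^2-\dv(\epsilon^2z/w).
\end{equation}
In particular $wa=J+\epsilon^2a/w\le J+\epsilon|a|$. On $e^\perp$, $h$ agrees with $w^{-1}\nabla^2u$. As $k\ge2$ and $\epsilon|a|\le a^2+\epsilon^2/4$, we get
\begin{equation}\label{kato}
|h|^2\ge\frac{(w-a)^2}k+a^2+|B|^2\ge\frac{w^2}k-\frac2kJ-\frac{\epsilon^2}4+|B|^2.
\end{equation}

Consider the vector field
\[
Y=\psi(wz-\nabla_zz)+\langle\nabla\psi,z\rangle z-\nabla\psi.
\]
The Ricci identity gives $\dv(\nabla_zz)=\langle z,\nabla w\rangle+|h|^2+\Ric(z,z)$. Therefore
\begin{align*}
\dv Y&=\psi(w^2-|h|^2)+2\langle\nabla\psi,\nabla u\rangle-\S_\psi(z),\\
\langle Y,\nabla u\rangle&=\psi|\nabla u|^2-\psi J-\epsilon^2w^{-1}\langle\nabla\psi,z\rangle.
\end{align*}
On $\pt E$ we have $w-\langle\nabla_\nu z,\nu\rangle=\dv_{\pt E}z=\theta H$, so
\[
\langle Y,\nu\rangle=\psi\theta^2H-(1-\theta^2)\pt_\nu\psi.
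\]
The divergence theorem gives
\[
\eta(0)\int_{\pt E}\langle Y,\nu\rangle=-\int_{E^c}\eta'\langle Y,\nabla u\rangle-\int_{E^c}\eta\dv Y.
\]
Insert the formulas above and \eqref{kato}. The integrals of $\eta\psi J$ and $\eta'\psi J$ are $O(\epsilon)$, as one sees by integrating \eqref{J} by parts and using $\epsilon^2/w\le\epsilon$. The remaining error terms are pointwise $O(\epsilon)$ on a fixed compact set.
\end{proof}

\section{The monotonicity}\label{sec:4}

\subsection{Positive times}
As in \cite{BHW,Wei}, define for a.e.\ $t>0$
\[
Q(t)=|\Sigma_t|^{-\frac{k-1}k}\left(\int_{\Sigma_t}fH+2km\omega\right).
\]

\begin{prop}\label{mono}
Outside a null set of times, $Q$ is non-increasing. If it is constant, then $\Delta f=0$ outside $K$, and $B_i\to0$ in $L^2_{\rm loc}(\R^n\setminus K)$.
\end{prop}
\begin{proof}
The flux of $\nabla f$ through a large slice is $(k-1)m\omega$, so
\[
\int_{\Sigma_t}\pt_\nu f=(k-1)m\omega-\int_{E_t^c}\Delta f.
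\]
Let $0\le\chi\in C_c^\infty(0,\infty)$. Apply Lemma \ref{bochner} with $\psi=f$ and $\eta=e^{-(k-1)t/k}\chi$, and let $i\to\infty$. By Lemma \ref{strong}, the coarea formula, (b) and (d),
\[
A_*^{\frac{k-1}k}\int_0^\infty\chi'Q\,dt\ \ge\ 2\int_0^\infty\eta(t)\int_{E_t^c}\Delta f\,dt+\limsup_{i\to\infty}\int_{E^c}\eta(u_i)f|B_i|^2.
\]
Both terms on the right are nonnegative, and both assertions follow.
\end{proof}

\subsection{The initial jump}
The next lemma concerns the region $K\setminus E$, which the flow crosses at time zero. It is used only in \S\ref{sec:7}.

\begin{lem}\label{jump}
Let $\psi$ be smooth and nonnegative in a neighborhood of $K$. Then
\begin{equation}\label{jump1}
\int_{\Sigma^*}\psi\le\int_{\pt E}\psi+\int_{K\setminus E}|\nabla\psi|.
\end{equation}
Suppose in addition that, in this neighborhood, $\S_\psi(z)\ge b$ for all $|z|\le1$, where $b$ is a continuous function. Then
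\begin{equation}\label{jump2}
\int_{K\setminus E}b\le\int_{\pt E\setminus\Sigma^*}\psi|H|+2\max_{\pt E}|\nabla\psi|\,\big(|\pt E|-A_*\big).
\end{equation}
\end{lem}
\begin{proof}
Let $\eta(t)=\eta_1(t/\tau)$, where $\eta_1$ is smooth and non-increasing, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. For small $\tau$ and large $i$, the set $\{u_i\le\tau\}$ lies in the given neighborhood. The divergence theorem for $\eta(u_i)\psi z_i$ gives
\[
\int_{\pt E}\psi\theta_i=\int_{E^c}\big(-\eta'\psi\langle z_i,\nabla u_i\rangle-\eta\psi w_i-\eta\langle\nabla\psi,z_i\rangle\big).
\]
Let $i\to\infty$ and then $\tau\to0$. In this limit $\eta(u)$ tends to the characteristic function of $K$, on which $\nabla u=0$ a.e., and $-\eta'\,dt$ concentrates at $t=0$. By Lemmas \ref{strong} and \ref{initial} and the coarea formula,
\[
\liminf_{i\to\infty}\int_{\pt E}\psi\theta_i\ge\int_{\Sigma^*}\psi-\int_{K\setminus E}|\nabla\psi|.
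\]
This proves \eqref{jump1}. Taking $\psi=1$ and using $1-\theta^2\le2(1-\theta)$, we also get
\begin{equation}\label{theta}
\limsup_{i\to\infty}\int_{\pt E}(1-\theta_i^2)\le2\big(|\pt E|-A_*\big).
\end{equation}

Now apply Lemma \ref{bochner} with the same $\eta$, and take the same two limits. By \eqref{theta},
\[
\int_{\pt E}\psi|H|+2\max_{\pt E}|\nabla\psi|\big(|\pt E|-A_*\big)\ge\int_{\Sigma^*}\psi H^*+\int_{K\setminus E}b.
\]
By (c), $\int_{\Sigma^*}\psi H^*=\int_{\pt E\cap\Sigma^*}\psi|H|$, and \eqref{jump2} follows.
\end{proof}

\section{Proof of the main theorem}\label{sec:5}

We first bound the limit of $Q$ from below.

\begin{prop}\label{limit}
$\lim_{t\to\infty}Q(t)\ge k\omega^{1/k}$.
\end{prop}
\begin{proof}
Let $q>\lim Q$, and let $V(t)$ be the volume of $E_t$. As $t\to\infty$, the hypersurfaces $\Sigma_t$ leave every compact set, so $f\to1$ on them. By the coarea formula, (d) and the Cauchy--Schwarz inequality, for a.e.\ large $t$,
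\[
V'(t)\ge\int_{\Sigma_t}\frac1H\ge\frac{|\Sigma_t|^2}{\int_{\Sigma_t}H}\ge\frac1q|\Sigma_t|^{n/k}.
\]
Since $V$ is increasing and $|\Sigma_t|=e^tA_*$, we obtain $V(t)\ge(1-o(1))\frac k{nq}|\Sigma_t|^{n/k}$. On the other hand $g\to g_0$ at infinity, so the Euclidean isoperimetric inequality gives $V(t)\le(1+o(1))\frac1n\omega^{-1/k}|\Sigma_t|^{n/k}$. Hence $q\ge k\omega^{1/k}$.
\end{proof}

\begin{prop}\label{hull}
In the setting of \S\ref{sec:2},
\begin{equation}\label{hullineq}
\frac1{k\omega}\int_{\pt E\cap\Sigma^*}fH\ge\left(\frac{A_*}\omega\right)^{\frac{k-1}k}-2m.
\end{equation}
If equality holds, then $\Delta f=0$ outside $K$. If equality holds and $(g,f)$ is the Schwarzschild pair outside $K$, then $K$ is a ball centered at the origin.
\end{prop}
\begin{proof}
The inequality follows from (c), Lemma \ref{initial}, and Propositions \ref{mono} and \ref{limit}. In the case of equality $Q$ is constant, so $\Delta f=0$ and $B_i\to0$ in $L^2_{\rm loc}$ outside $K$. Assume that $(g,f)$ is Schwarzschild there.

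\emph{Step 1: for a.e.\ $t$, $E_t$ is a finite union of Euclidean balls.}
The tensor $B_i$ is the trace-free part of the second fundamental form of $\hat\Sigma^i_t$, restricted to horizontal tangent vectors. By the coarea formula in $\R^n\times\R$, along a subsequence and for a.e.\ $t$, it tends to zero locally in $L^2(\hat\Sigma^i_t)$. Near a regular point of $\Sigma_t\times\R$ the graphs converge in $C^1$ and have bounded mean curvature, so they also converge weakly in $W^{2,2}$. Hence the regular part of $\Sigma_t$ is umbilic.

Umbilicity is conformally invariant, so $d\nu_0=\kappa\,dx$ for some function $\kappa$. In graph coordinates this gives $\pt_l\nu_0^j=\kappa\delta^j_l$, which forces $\kappa$ to be locally constant. The singular set is too small to disconnect a sphere or a hyperplane, and $\Sigma_t$ is compact. So $\Sigma_t$ is a union of round spheres. There are finitely many, because $H$ and the area are bounded. Since $E_t$ is outward minimizing, it has no holes and the spheres do not touch.

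\emph{Step 2: the balls are centered.}
Take $t$ as in Step 1 and (d), such that $\{u=t\}$ has measure zero and $u$ is differentiable at a.e.\ point of $\Sigma_t$. Let $B=\{|x-p|<a\}$ be a component of $E_t$. Choose $t_j\searrow t$ as in Step 1. The components of $E_{t_j}$ that contain $B$ shrink to $B$, so they have the form $\{|x-p|^2-a^2<\ell_j(x)\}$ with affine functions $\ell_j\to0$. Differentiating $u$ along the normals to $\pt B$ gives
\[
\frac{\ell_j(x)}{t_j-t}\to\frac{2a}{|du|_0(x)}\qquad\text{for a.e. }x\in\pt B.
\]
Thus $1/|du|_0$ agrees a.e.\ on $\pt B$ with an affine function. Put $\rho=|x|$ and $c=a^2-|p|^2$. By (d) and the conformal transformation of mean curvature,
\[
|du|_0=\phi^{\frac2{k-1}}H=\frac ka+\frac{2k}{k-1}\frac{\pt_{\nu_0}\phi}\phi=\frac ka\cdot\frac{2\rho^n-mc}{2\rho^n+m\rho^2}.
\]
Suppose that $p\ne0$. Then $\rho$ ranges over an interval on $\pt B$, and an affine function on $\pt B$ that depends only on $\rho$ has the form $\alpha+\beta\rho^2$. We obtain a polynomial identity
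\[
2\rho^n+m\rho^2=(\alpha+\beta\rho^2)(2\rho^n-mc).
\]
It forces $\beta=0$, $\alpha=1$ and $m=0$, a contradiction. So $E_t$ is a single centered ball for a.e.\ $t$, and the same is true of $K=\bigcap_{t>0}E_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Extend $g$ smoothly over $D$. Let $E$ be the open set obtained from $\Omega\cup\overline D$ by filling in the bounded components of its complement. Then $\pt E\subset\Sigma\cup\pt M$ and $A_*=A_*(\Sigma)$, and \eqref{substatic} follows from \eqref{static}. Since $f=0$ on $\pt M$,
\[
\int_{\pt E\cap\Sigma^*}fH\le\int_\Sigma fH_+.
\]
So \eqref{hullineq} implies \eqref{main}.

If equality holds, then $K$ is a centered ball containing $\Sigma$. Thus $\Sigma^*$ is a slice with positive mean curvature. By (c) it is contained in $\pt E$, so it is a component of $\Sigma$. Moreover $H_+=0$ on the rest of $\Sigma$. Conversely, for such a $\Sigma$ radial projection shows that $A_*(\Sigma)$ is the area of the slice, and equality holds.

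If $\Sigma$ is outward minimizing, then $H\ge0$ and $|\Sigma|\le A_*(\Sigma)$, so \eqref{wei} follows. In the case of equality any component other than the slice would be minimal, which is impossible.
\end{proof}

\section{Mean convex counterexamples}\label{sec:6}

\begin{proof}[Proof of Theorem \ref{thm2}]
In this proof $C$ depends only on $n$ and $m$. Let $\lambda$ be the distance to the horizon and $s_0=(2m)^{1/(n-2)}$. Then
\[
g=d\lambda^2+s^2g_{\mathbb S^k},\qquad s=s_0+\frac{k-1}{4s_0}\lambda^2+O(\lambda^3),\qquad f=\frac{ds}{d\lambda}=O(\lambda).
\]
For a fixed smooth function $v$ on $\mathbb S^k$, the graph $\lambda=\epsilon v$ has mean curvature
\begin{equation}\label{lin}
\epsilon s_0^{-2}Lv+O(\epsilon^2),\qquad L=-\Delta_{\mathbb S^k}+\frac{k(k-1)}2,
\end{equation}
with respect to the normal pointing away from the horizon.

\emph{Step 1: lenses.}
Let $\vartheta$ be the polar angle on $\mathbb S^k$, and put $v=n-(n-\frac12)\cos\vartheta$. Then $v\ge\frac12$ and
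\[
Lv=\frac{kn}2(v-2).
\]
So $Lv<0$ on the cap $\Gamma=\{v\le1\}$, while $L1>0$. Fix an integer $N\ge1$ and take $4^N\epsilon$ small. Set
\[
\Omega_0=\{\lambda<\epsilon\},\qquad \Omega_j=\{4^j\epsilon v<\lambda<4^j\epsilon\}\quad(1\le j\le N).
\]
These sets have disjoint closures and are rotationally symmetric about the polar axis. By \eqref{lin}, the slice $\{\lambda=\epsilon\}$ and both faces of each lens $\Omega_j$ have outward mean curvature $0<H\le C$. The area of each face of a lens tends to $s_0^k|\Gamma|$ as $\epsilon\to0$.

We modify the generating curves in a Euclidean meridian half-plane. Let $\xi$ be the distance to the axis and $y$ the height. If the curve has curvature $\kappa$ and outward normal $\nu_0$, then
\begin{equation}\label{rot}
\phi^{\frac2{k-1}}H=\kappa+(k-1)\frac{\langle\nu_0,\pt_\xi\rangle}\xi+\langle b,\nu_0\rangle,\qquad b=\frac{2k}{k-1}\nabla_0\log\phi.
\end{equation}
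The two faces of a lens meet transversally in a convex corner away from the axis. Replace this corner by a small circular arc tangent to both faces. On the arc $\kappa$ is large and the other terms in \eqref{rot} are bounded. So $H>0$ there, and the arc contributes at most $C$ to $\int H$.

\emph{Step 2: necks.}
For each $j\ge1$ we join the top of $\Omega_{j-1}$ to the bottom of $\Omega_j$ along the axis. Consider a face which near the axis is a graph $y=y_0(\xi)$, $\xi\le\xi_0$, with the region below it. Let $\alpha_0(\xi)$ be the $\xi$-component of its normal, and choose $\xi_0$ so that $|\alpha_0|\le\frac14$. For any graph with normal $(\alpha,\sqrt{1-\alpha^2})$ we have $y'=-\alpha/\sqrt{1-\alpha^2}$ and $\kappa=\alpha'$.

Let $0\le\chi\le1$ be a cutoff, equal to $1$ on $[0,\xi_0/2]$ and to $0$ near $\xi_0$. Fix a large constant $\Lambda$. For small $\xi_1>0$ define
\[
\alpha=\alpha_0+\beta\,\xi^{1-k}e^{\Lambda\xi}\chi(\xi)\qquad(\xi_1\le\xi\le\xi_0),
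\]
where $\beta=O(\xi_1^{k-1})$ is chosen so that $\alpha(\xi_1)=1$. Then $\alpha'\le-c/\xi_1$ on $[\xi_1,2\xi_1]$ for some $c>0$, and $|\alpha|\le\frac78$ on $[2\xi_1,\xi_0]$. So the corresponding graph $y(\xi)$ with $y(\xi_0)=y_0(\xi_0)$ is well defined and becomes vertical at $\xi_1$. It satisfies $\sup|y-y_0|\to0$ as $\xi_1\to0$.

Compare the new and old graphs at the same $\xi$. The sum of the first two terms in \eqref{rot} changes by $\Lambda(\alpha-\alpha_0)+O(\beta)$. The normal changes by at most $C(\alpha-\alpha_0)$, because $\alpha>\frac12$ implies $\alpha-\alpha_0>\frac14$. So the last term in \eqref{rot} changes by at most $C(\alpha-\alpha_0)+o(1)$. Choosing $\Lambda$ in terms of $n,m$, and then $\xi_1$ small, we get $0<H\le C$ on the new graph.

Apply this to the top of $\Omega_{j-1}$ and, with $y$ reversed, to the bottom of $\Omega_j$, using the same $\xi_1$. Connect the two vertical ends by the segment $\xi=\xi_1$. By \eqref{rot}, $H>0$ on this cylinder, and its contribution to $\int H$ is at most $C\xi_1^{k-2}\le C$.

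\emph{Step 3: conclusion.}
We now have a simple, $C^1$, piecewise smooth curve with endpoints on the axis. The expression \eqref{rot} is affine in $\kappa$, with coefficients continuous in position and normal. So mollifying near the junctions keeps $H>0$ and changes $\int H$ arbitrarily little. The result is a smoothly embedded sphere $\Sigma$, homologous to the horizon, with
\[
H>0,\qquad |\Sigma|\ge Ns_0^k|\Gamma|,\qquad \int_\Sigma H\le CN,\qquad \max_\Sigma f\le C4^N\epsilon.
\]
Choose first $N$ large and then $\epsilon$ small. Omitting $\Omega_0$ and the first neck gives the null-homologous example.
\end{proof}

\section{The three-dimensional case}\label{sec:7}

Let $n=3$. We use the following Euclidean estimates, which are (2.4)--(2.6) of \cite{LW} in our normalization of $H$. Let $\Sigma\subset\R^3$ be smooth, closed, connected and embedded, with convex hull $\mathcal C$ and circumradius $R$. Let $A_0$ be the least Euclidean perimeter of a bounded set containing the domain enclosed by $\Sigma$. Let $\mathcal H(\mathcal C)$ be $4\pi$ times the mean width of $\mathcal C$. Then
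\begin{equation}\label{LW1}
4\pi R\le\mathcal H(\mathcal C)\le\int_\Sigma|H_0|\,d\mu_0,
\end{equation}
\begin{equation}\label{LW2}
0\le|\Sigma|_0-A_0\le\frac R2\left(\Big(\int_\Sigma|H_0|\,d\mu_0\Big)^2-16\pi|\Sigma|_0\right)^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm3}]
Write $|\Sigma|=4\pi r^2$ and $\rho_1=\min_\Sigma|x|$. If $r\le2m$, then \eqref{three} holds strictly, because $\Sigma$ is not minimal. So let $r>2m$. Since $s\le4|x|$, the hypothesis gives
\[
\eps:=\frac m{\rho_1}+\frac{mr}{\rho_1^2}\le C\sqrt{\eps_0}.
\]
Here and below $C$ is universal, and $\eps_0$ is taken small.

\emph{Step 1: reduction to a nearly round connected surface.}
On $\Sigma$ we have $\phi,f=1+O(\eps)$ and $|\phi^2H-H_0|\le C\eps/r$. So each component $\Sigma_j$, of area $4\pi r_j^2$, satisfies
\begin{equation}\label{compare}
\int_{\Sigma_j}|H_0|\,d\mu_0\le(1+C\eps)\int_{\Sigma_j}f|H|+C\eps r_j.
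\end{equation}
By \eqref{euclid}, $\int_{\Sigma_j}f|H|>4\pi r_j$. If $\Sigma_1$ is the largest component, then $r\le r_1+\frac12\sum_{j\ge2}r_j$. Hence \eqref{three} for $\Sigma_1$ implies \eqref{three} for $\Sigma$, strictly if $\Sigma\ne\Sigma_1$. It therefore suffices to show that a connected $\Sigma$ with
\begin{equation}\label{fail}
\int_\Sigma f|H|\le8\pi(r-2m)
\end{equation}
is a slice. Slices give equality by direct computation.

By \eqref{compare}, \eqref{fail}, \eqref{LW1} and \eqref{LW2},
\begin{equation}\label{round}
R\le3r,\qquad \mathcal H(\mathcal C)\le8\pi(1+C\eps)r,\qquad |\pt\mathcal C|_0\ge A_0\ge4\pi(1-C\sqrt\eps)r^2.
\end{equation}
Consider any sequence of such surfaces with $\eps\to0$. By Blaschke's selection theorem, translates of $\mathcal C/r$ subconverge to a convex set with $\mathcal H\le8\pi$ and surface area at least $4\pi$. By the equality case of Minkowski's inequality for convex bodies \cite[Ch.~7]{Sch}, the limit is a unit ball. So for small $\eps_0$,
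\begin{equation}\label{radius}
\Sigma\subset\overline{B_R(p)}\quad\text{for some }p\in\R^3,\qquad R\le\tfrac54r.
\end{equation}

\emph{Step 2: replacing the black hole by a star.}
If $\Sigma$ is null-homologous, its hull may enter the region where the field is strong. To avoid this we spread out the mass. Fix a smooth radial function $U_1$ on $\R^3$, equal to $1/(2|x|)$ for $|x|\ge\frac12$, such that $-\Delta_0U_1$ is nonnegative and radially non-increasing. Put
\[
U(x)=\frac m{\rho_1}U_1\Big(\frac x{\rho_1}\Big),\qquad \gamma=-\Delta_0U,\qquad \varrho=(|x|^2+\rho_1^2)^{1/2}.
\]
Then $|\pt^jU|\le Cm\varrho^{-1-j}$ for $j\le2$. From now on let
\[
\phi=1+U,\qquad g=\phi^4g_0,\qquad f=\frac{1-U}{1+U}\qquad\text{on }\R^3.
\]
This pair is Schwarzschild outside the support of $\gamma$, and in particular near $\Sigma$. The conformal transformation formulas give $\Delta f=2\gamma\phi^{-6}\ge0$ and
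\[
f\Ric-\nabla^2f=\frac2{\phi^2}\Big(U\nabla_0^2U-3\,dU\otimes dU+\big(|dU|_0^2+(1-U)\gamma\big)g_0\Big).
\]
Put $\rho=|x|$ and $\beta=\rho^{-1}U'(\rho U)'$. The tensor in parentheses has tangential eigenvalue $\beta+(1-U)\gamma$ and radial eigenvalue $-2\beta+(1-2U)\gamma$. Since $\gamma$ is non-increasing,
\[
0\le(\rho U)'=\int_\rho^\infty t\gamma(t)\,dt\le\rho_1^2\gamma(\rho),\qquad 0\le-\frac{U'}\rho\le\frac{Cm}{\rho_1^3}.
\]
Thus $-C\eps\gamma\le\beta\le0$, and \eqref{substatic} holds.

We may therefore apply \S\S\ref{sec:2}--\ref{sec:5} to the bounded domain $E\subset\R^3$ enclosed by $\Sigma$. Write
\[
A_*=4\pi r_*^2,\qquad \delta=|\Sigma|-A_*,\qquad \sigma=\int_{\Sigma\setminus\Sigma^*}|H|.
\]
Since $g\ge g_0$, \eqref{round} gives $(1-C\sqrt\eps)r\le r_*\le r$.

\emph{Step 3: the area lost in the hull.}
The field $X=x-p$ is conformal. Its divergence along any $2$-plane is $2\zeta$, where $\zeta=1+2\,dU(X)/\phi$. Since $|p|\le\rho_1+R$, we have $|x-p|\le2\varrho+2r$ everywhere. Also $m(\varrho+r)\le\eps\varrho^2$. Hence
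\begin{equation}\label{zeta}
|\zeta-1|\le C\eps,\qquad |\nabla\zeta|\le C\eps/\varrho.
\end{equation}
The first bound shows that all Euclidean spheres about $p$ are strictly mean convex. So $K\subset\overline{B_R(p)}$, by (c) and the maximum principle.

Subtract the first variation formulas for $X$ on $\Sigma$ and on $\Sigma^*$. By (c),
\[
2\int_\Sigma\zeta-2\int_{\Sigma^*}\zeta=\int_{\Sigma\setminus\Sigma^*}H\langle X,\nu\rangle\le(1+C\eps)R\sigma.
\]
Apply \eqref{jump1} to the nonnegative function $\zeta-(1-C\eps)$. With \eqref{zeta} this gives
\begin{equation}\label{lost}
(1-C\eps)\delta\le\frac{1+C\eps}2R\sigma+C\eps\int_{K\setminus E}\frac1\varrho.
\end{equation}

To bound the last integral take $\psi=\varrho-\inf_{B_{2R}(p)}\varrho$. On $B_{2R}(p)$ we have $0\le\psi\le4R$ and $|\nabla\psi|\le1$. The Euclidean Hessian of $\psi$ has eigenvalues $1/\varrho$, $1/\varrho$ and $\rho_1^2/\varrho^3$. The Christoffel symbols of $g$ are $O(m\varrho^{-2})$ and $\psi\Ric=O(mr\varrho^{-3})$, and both are $O(\eps/\varrho)$. Hence $\S_\psi(z)\ge1/(2\varrho)$ for $|z|\le1$. By \eqref{jump2},
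\[
\int_{K\setminus E}\frac1\varrho\le8R\sigma+4\delta.
\]
Inserting this in \eqref{lost} and using \eqref{radius}, we obtain
\begin{equation}\label{key}
\delta\le\Big(\frac12+C\eps\Big)R\sigma\le\frac23r\sigma.
\end{equation}

\emph{Step 4: conclusion.}
By Proposition \ref{hull},
\begin{equation}\label{final}
\int_\Sigma f|H|\ge8\pi(r_*-2m)+(1-C\eps)\sigma.
\end{equation}
Combining this with \eqref{fail} and \eqref{key} gives
\[
(1-C\eps)\sigma\le8\pi(r-r_*)=\frac{2\delta}{r+r_*}\le\frac34\sigma.
\]
Hence $\sigma=0$ and $\delta=0$. So $r_*=r$, and by \eqref{fail} equality holds in \eqref{hullineq}. Proposition \ref{hull} shows that $\gamma=0$ outside $K$. Thus $(g,f)$ is Schwarzschild there, and $K$ is a centered ball. Its boundary has positive mean curvature, so by (c) it is contained in $\Sigma$. Since $\Sigma$ is connected, it is a slice.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFM} V. Agostiniani, M. Fogagnolo and L. Mazzieri, \emph{Minkowski inequalities via nonlinear potential theory}, Arch. Ration. Mech. Anal. \textbf{244} (2022), 51--85.

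\bibitem{BHW} S. Brendle, P.-K. Hung and M.-T. Wang, \emph{A Minkowski inequality for hypersurfaces in the anti-de Sitter--Schwarzschild manifold}, Comm. Pure Appl. Math. \textbf{69} (2016), 124--144.

\bibitem{FM} M. Fogagnolo and L. Mazzieri, \emph{A sharp total mean curvature inequality in $\R^3$}, arXiv:2612.06586.

\bibitem{FS} A. Freire and F. Schwartz, \emph{Mass-capacity inequalities for conformally flat manifolds with boundary}, Comm. Partial Differential Equations \textbf{39} (2014), 98--119.

\bibitem{GL} P. Guan and J. Li, \emph{The quermassintegral inequalities for $k$-convex starshaped domains}, Adv. Math. \textbf{221} (2009), 1725--1732.

\bibitem{HW} B. Harvie and Y.-K. Wang, \emph{Quasi-spherical metrics and the static Minkowski inequality}, arXiv:2403.06216.

\bibitem{HI} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. \textbf{59} (2001), 353--437.

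\bibitem{KM} K.-K. Kwong and P. Miao, \emph{A new monotone quantity along the inverse mean curvature flow in $\R^n$}, Pacific J. Math. \textbf{267} (2014), 417--422.

\bibitem{LM} H. B. Lawson and M.-L. Michelsohn, \emph{Embedding and surrounding with positive mean curvature}, Invent. Math. \textbf{77} (1984), 399--419.

\bibitem{LL} J. Li and X. Li, \emph{Minkowski inequality for surfaces}, arXiv:2612.06212.

\bibitem{LX} J. Li and C. Xia, \emph{An integral formula and its applications on sub-static manifolds}, J. Differential Geom. \textbf{113} (2019), 493--518.

\bibitem{LW} T. Luo and Y. Wei, \emph{Mean width and the Minkowski inequality for closed embedded surfaces}, arXiv:2612.11337.

\bibitem{Mc} S. McCormick, \emph{On a Minkowski-like inequality for asymptotically flat static manifolds}, Proc. Amer. Math. Soc. \textbf{146} (2018), 4039--4046.

\bibitem{Sch} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, 2014.

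\bibitem{Top} P. M. Topping, \emph{Sharp diameter estimates via integral geometry}, arXiv:2610.34367.

\bibitem{Wei} Y. Wei, \emph{On the Minkowski-type inequality for outward minimizing hypersurfaces in Schwarzschild space}, Calc. Var. Partial Differential Equations \textbf{57} (2018), Paper No. 46; arXiv:1701.04964.

\end{thebibliography}
\end{document}
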